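\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wdeg}{\mathrm{w}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
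\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title[Singular Chern characters on H\"older algebras]{Singular Chern characters on H\"older algebras and their pairing with $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J22, 26A16, 19D55, 47B10}

\begin{document}

\begin{abstract}
We determine when the singular Chern characters of Goffeng and Nest are non-trivial, for order zero pseudodifferential Fredholm modules on any closed $n$-dimensional manifold. For $p\geq n$, the degree $p$ class on the H\"older algebra of exponent $n/(p+1)$ is non-zero exactly when an explicit integral of the principal symbol is not identically zero. It pairs non-trivially with higher $K$-theory exactly when $p=n$ and the symbol has non-zero degree. This proves a conjecture of Goffeng and Nest for the two-torus, and its analogue for Dirac operators in every dimension. For $p>n$ the classes annihilate all of cyclic homology.
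\end{abstract}

\maketitle

\section{Introduction}

The H\"older continuous functions on a closed manifold have the same topological $K$-theory as the smooth functions, but a much larger cyclic cohomology. Goffeng and Nest \cite{GN}, building on work of Gimperlein and Goffeng \cite{GG}, produced new classes by replacing the trace in Connes' Chern character \cite{Co} with a Dixmier trace. From an order zero pseudodifferential Fredholm module on an $n$-dimensional manifold $X$, they obtain a cyclic $p$-cocycle $\fc_\omega$ and a Hochschild $(p+1)$-cocycle $\fh_\omega$ on $C^{n/(p+1)}(X)$. For $p\geq n$ these singular Chern characters vanish on smooth functions. Their interest lies in the pairing with algebraic $K$-theory through the Connes--Karoubi sequence \cite{CK}.

To our knowledge, non-triviality has so far been established only for the Szeg\H{o} projection on the circle. The case $p=1$ is in \cite{GG} and \cite[Theorem 6.5]{GN}, and the case $p=3$ is the subject of \cite[Theorem 6.7]{GN}. For the Dirac operator on the two-torus and $p=2$, it is posed as \cite[Conjecture 6.9]{GN}.

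In this paper we decide both non-triviality and the $K$-theory pairing for every closed manifold, every pseudodifferential Fredholm module, every $p\geq n$ and every Dixmier trace. Theorem \ref{thm:coh} says that the classes are non-zero precisely when an explicit integral of the principal symbol is not identically zero. For Dirac operators this holds in all degrees $p\geq n$ of the parity of $n$, which includes the conjecture. One might then expect a non-trivial pairing with $K$-theory in all these degrees, but this is false. By Theorem \ref{thm:pair}, the pairing is non-trivial precisely when $p=n$ and the symbol has non-zero degree, and it is then computed by the logarithmic divergence of a Jacobian. For $p>n$ the classes vanish on every continuous cycle. In particular the $K$-theoretic assertion in \cite[Theorem 6.7]{GN} does not hold; see Remark \ref{rem:correction}. The Lipschitz case $p=n-1$ is settled in Theorem \ref{thm:lip}. We make no claims about Fredholm modules that are not pseudodifferential.

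The proofs rest on two facts. The cocycles have bounded local densities, so the symbol can be frozen at a point. Moreover, a continuous Hochschild cycle of H\"older functions is infinitesimally antisymmetric almost everywhere, which substitutes for the Hochschild--Kostant--Rosenberg theorem. Several ideas come from earlier work. On the circle, the description by a logarithmic divergence and the use of lacunary series are due to \cite{GG}. The cancellation in antisymmetrized traces goes back to Helton and Howe \cite{HH}. The exponent $n/(n+1)$ is known to be critical for the Jacobian from work of Johnson \cite{Jo}, Z\"ust \cite{Zu} and Brezis--Nguyen \cite{BN}. Our use of density points resembles Preiss' argument that tangents of tangents are tangents \cite{Pr}.

\section{Singular Chern characters of pseudodifferential Fredholm modules}

We first fix notation and state the main theorems. Throughout, $X$ is a closed connected Riemannian manifold of dimension $n$ with distance $d$, and
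$$q:=p+1,\qquad \alpha:=n/q,\qquad \fA:=C^\alpha(X).$$
The norm on $\fA$ is the sum of the supremum norm and the H\"older constant. Unless otherwise stated, $p\geq\max(n,2)$, so that $\alpha<\min(1,n/2)$. The cases $n=p=1$ and $p=n-1$ are treated in Subsections \ref{sub:circle} and \ref{sub:lip}.

Cochains are continuous and chains lie in projective tensor powers, as in \cite[Section 3]{GN}. We write
$$a_0\wedge\cdots\wedge a_p:=\sum_{\sigma\in\fS_q}\sgn(\sigma)\,a_{\sigma(0)}\otimes\cdots\otimes a_{\sigma(p)}.$$
By \cite{CK}, see also \cite[Theorem 3.8]{GN}, there is an exact sequence
$$K_q^{\rm rel}(\fA)\xrightarrow{\iota}K_q^{\rm alg}(\fA)\to K_q^{\rm top}(\fA)$$
and a relative Chern character $\mathrm{ch}_q^{\rm rel}:K_q^{\rm rel}(\fA)\to HC^\lambda_p(\fA)$. If $D_q:K_q^{\rm alg}(\fA)\to HH_q(\fA)$ denotes the Dennis trace, then $D_q\circ\iota$ is a non-zero multiple of $B\circ\mathrm{ch}_q^{\rm rel}$. Pairings with $K$-theory are taken through $\mathrm{ch}_q^{\rm rel}$ and $D_q$.

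The weak Schatten ideal $\cL^{r,\infty}$ has the quasinorm $\|T\|_{r,\infty}=\sup_{k\geq1}k^{1/r}\mu_k(T)$, and $\cL_0^{r,\infty}$ is the closure of the finite rank operators. An extended limit $\omega$ is a state on $\ell^\infty/c_0$. It defines the Dixmier trace on $\cL^{1,\infty}$ by
$$\Tr_\omega(G)=\lim_{N\to\omega}\frac{1}{\log N}\sum_{k\leq N}\mu_k(G),\qquad G\geq0.$$
This trace is continuous and vanishes on $\cL_0^{1,\infty}$, see \cite{LSZ}. By H\"older's inequality, it therefore vanishes on a product of $q$ operators from $\cL^{q,\infty}$ if one of them lies in $\cL_0^{q,\infty}$, or if a further compact factor is inserted.

\begin{deef}
Let $E\to X$ be a hermitian bundle, with a grading operator $\gamma$ if $p$ is even, and put $\gamma=1$ if $p$ is odd. A \emph{pseudodifferential Fredholm module} of the parity of $p$ is a classical operator $F\in\Psi^0(X;E)$, odd if $p$ is even, whose principal symbol satisfies $f=f^*$ and $f^2=1$. With $\STr_\omega:=\Tr_\omega(\gamma\,\cdot)$, its \emph{singular Chern characters} are
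\begin{align*}
\fc_\omega(a_0,\ldots,a_p)&:=\STr_\omega\big(F[F,a_0]\cdots[F,a_p]\big),\\
\fh_\omega(a_0,\ldots,a_q)&:=\STr_\omega\big(Fa_0[F,a_1]\cdots[F,a_q]\big).
\end{align*}
\end{deef}

This is \cite[Definition 5.1]{GN}, without a constant factor in $\fh_\omega$. We do not require $F^2=1$, so Dirac operators with a kernel are allowed.

\begin{deef}
Write $\str:=\tr(\gamma\,\cdot)$. For $\eta_1,\ldots,\eta_p\in T_x^*X$ set
\begin{equation}\label{eq:theta}
\Theta_F(x;\eta_1,\ldots,\eta_p):=\int_{T_x^*X}\str\prod_{j=1}^p\big(f(x,\xi_j)-f(x,\xi_{j+1})\big)\,\rd\xi,
\end{equation}
where $\xi_j:=\xi-\eta_1-\cdots-\eta_{j-1}$ and the factors are ordered from left to right. If $p\equiv n \pmod 2$, the \emph{degree} of $F$ is the fibre integral
$$\wdeg(F):=\int_{S_x^*X}\str\big(f(\rd_\xi f)^{n-1}\big).$$
\end{deef}

The integral \eqref{eq:theta} converges by Lemma \ref{lem:fourier}. The degree changes sign with the orientation of $T_xX$, and it is locally constant by Proposition \ref{prop:index}. Thus it is a number if $X$ is oriented, and it is zero if $X$ is not orientable.

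A \emph{regularization} of $a\in C^\alpha$ is a sequence of smooth functions $(a^N)$ with
$$\|a-a^N\|_\infty=O(N^{-\alpha/n}),\qquad \|\rd a^N\|_\infty=O(N^{(1-\alpha)/n}).$$
On $\R^n$ we also require all supports to lie in one compact set. Mollification at scale $N^{-1/n}$ gives an example. Considering distances below and above $N^{-1/n}$ separately, one sees that
\begin{equation}\label{eq:reg}
\|a^N\|_{C^\beta}=O(N^{(\beta-\alpha)/n}),\qquad \alpha\leq\beta<1.
\end{equation}

In both theorems, $F$ is a pseudodifferential Fredholm module of the parity of $p\geq\max(n,2)$, and $\omega$ is any extended limit.

\begin{thm}\label{thm:coh}
The following are equivalent:
\begin{enumerate}
\item $[\fc_\omega]\neq0$ in $HC^p_\lambda(\fA)$;
\item $[\fh_\omega]\neq0$ in $HH^{p+1}(\fA)$;
\item $\Theta_F$ is not identically zero.
\end{enumerate}
These conditions hold whenever $p\equiv n\pmod 2$ and $\wdeg(F)\neq0$. When they hold, the span of the classes $[\fc_\omega]$, for varying $\omega$, contains a copy of $(\ell^\infty/c_0)^*$.
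\end{thm}

\begin{thm}\label{thm:pair}
The following are equivalent:
\begin{enumerate}
\item $p=n$ and $\wdeg(F)\neq0$;
\item $\fc_\omega$ pairs non-trivially with $K_{p+1}^{\rm rel}(\fA)$;
\item $\fh_\omega$ pairs non-trivially with $K_{p+1}^{\rm alg}(\fA)$;
\item $\fc_\omega$ pairs non-trivially with $HC_p^\lambda(\fA)$;
\item $\fh_\omega$ pairs non-trivially with $HH_{p+1}(\fA)$.
\end{enumerate}
If $p=n$ and $X$ is oriented, the value of $\fh_\omega$ on the Steinberg symbol $\{\e^{a_0},\ldots,\e^{a_n}\}$ is, up to the normalization of $D_{n+1}$,
\begin{equation}\label{eq:jac}
\fc_\omega(a_0\wedge\cdots\wedge a_n)=\frac{2(n+1)\wdeg(F)}{(2\pi i)^n}\lim_{N\to\omega}\frac{1}{\log N}\int_Xa_0^N\,\rd a_1^N\wedge\cdots\wedge\rd a_n^N,
\end{equation}
for any regularizations $(a_j^N)$ of $a_j\in\fA$.
\end{thm}

\section{Local densities of Dixmier traces}

In this section $M$ is either $X$ or $\R^n$, in the latter case with a trivial bundle. We start from a weak Schatten estimate of a familiar type, cf.\ \cite{JW}, keeping track of the support.

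\begin{lem}\label{lem:weak}
Let $0<\beta<n/2$. If the kernel of an integral operator $T$ satisfies $|T(x,y)|\leq 1_Z(x)\,d(x,y)^{\beta-n}$ for a measurable set $Z\subseteq M$, then $\|T\|_{n/\beta,\infty}\leq C|Z|^{\beta/n}$.
\end{lem}

\begin{proof}
Split the kernel at $d(x,y)=t$. By the Schur test the near part has operator norm at most $Ct^\beta$. The far part has Hilbert--Schmidt norm at most $C|Z|^{1/2}t^{\beta-n/2}$. Hence $\mu_k(T)\leq Ct^\beta+Ck^{-1/2}|Z|^{1/2}t^{\beta-n/2}$, and we take $t^n=|Z|/k$.
\end{proof}

Let $\cK$ be the space of integral operators whose kernels are continuous off the diagonal, are $O(d(x,y)^{\alpha-n})$, and vanish when both variables lie outside some compact set. Lemma \ref{lem:weak}, applied also to adjoints, gives $\cK\subseteq\cL^{q,\infty}$. For $T\in\cK$ put
$$|T|_x:=\limsup_{y\to x}d(x,y)^{n-\alpha}|T(x,y)|.$$

\begin{prop}\label{prop:density}
Let $R$ be a bounded operator and $T_1,\ldots,T_q\in\cK$. There is a unique $\phi=\phi(R;T_1,\ldots,T_q)\in L^\infty(M)$ such that
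$$\STr_\omega(uRT_1\cdots T_q)=\int_Mu\phi\qquad\text{for all }u\in L^\infty(M).$$
The left side does not depend on where in the product $u$ is inserted, and
\begin{equation}\label{eq:pointwise}
|\phi(x)|\leq C\|R\|\,|T_1|_x\cdots|T_q|_x\qquad\text{for almost every }x.
\end{equation}
\end{prop}

\begin{proof}
We claim that $[u,T]\in\cL_0^{q,\infty}$ for $u\in L^\infty(M)$ and $T\in\cK$. On $\R^n$, the operators $1_{\{|x|>\rho\}}T$ and $T1_{\{|x|>\rho\}}$ are Hilbert--Schmidt for large $\rho$, and $\cL^2\subseteq\cL_0^{q,\infty}$. So we may assume, here and below, that $u$ has compact support. If $u$ is Lipschitz, the kernel of $[u,T]$ is $O(d^{\beta-n})$ for some $\beta\in(\alpha,n/2)$, so $[u,T]\in\cL^{n/\beta,\infty}\subseteq\cL_0^{q,\infty}$. By Lusin's theorem, a general $u$ is the sum of a Lipschitz function, a uniformly small function, and a function bounded by $C\|u\|_\infty$ that vanishes outside a set of small measure. By Lemma \ref{lem:weak}, the last two have commutators with $T$ that are small in $\cL^{q,\infty}$. This proves the claim.

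Together with the trace property, the claim lets us move $u$ freely. In particular,
$$\STr_\omega(1_ZRT_1\cdots T_q)=\STr_\omega\big(R(1_ZT_1)\cdots(1_ZT_q)\big),$$
which is $O(|Z|)$ by Lemma \ref{lem:weak}. The functional is continuous in $\|u\|_\infty$, so it has a bounded density $\phi$.

Suppose that $Z$ has finite measure and that $d(x,y)^{n-\alpha}|T_j(x,y)|\leq c_j$ whenever $x\in Z$ and $0<d(x,y)<r$. Up to a Hilbert--Schmidt operator, $1_ZT_j$ then has quasinorm at most $Cc_j|Z|^{1/q}$. Hence $|\int_Z\phi|\leq C\|R\|c_1\cdots c_q|Z|$, and the same holds for every measurable subset of $Z$. Letting $r,c_1,\ldots,c_q$ run through the positive rationals gives \eqref{eq:pointwise}.
\end{proof}

Off the diagonal, $F$ has a smooth kernel $K_F=O(d^{-n})$. For $a\in\fA$, the commutator $[F,a]$ is the integral operator with kernel $K_F(x,y)(a(y)-a(x))$. This is standard for smooth $a$ and follows in general by regularization. So $[F,a]\in\cK$, and we define
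$$\phi_F(a_0,\ldots,a_p):=\phi(F;[F,a_0],\ldots,[F,a_p]).$$
Then
\begin{equation}\label{eq:ch}
\fc_\omega(a_0,\ldots,a_p)=\int_X\phi_F(a_0,\ldots,a_p),\qquad \fh_\omega(a_0,\ldots,a_q)=\int_Xa_0\,\phi_F(a_1,\ldots,a_q).
\end{equation}
If $f_0(\xi)$ is the value of the symbol at a point, we define $\phi_{f_0}$ on $C_c^\alpha(\R^n)$ in the same way from the Fourier multiplier $f_0(D)$.

\begin{cor}\label{cor:der}
The maps $\phi_F$ and $\phi_{f_0}$ are continuous derivations in each argument, vanish if one argument is smooth, and satisfy $\phi(a_0,\ldots,a_p)=(-1)^p\phi(a_p,a_0,\ldots,a_{p-1})$.
\end{cor}

\begin{proof}
The kernel of $[F,ab]-a[F,b]-b[F,a]$ is $K_F(x,y)(a(y)-a(x))(b(y)-b(x))$. This operator has $|\cdot|_x=0$, as does $[F,a]$ for smooth $a$, so \eqref{eq:pointwise} gives the first two assertions. The last follows from the trace property, because $F[F,a]+[F,a]F=[F^2-1,a]\in\cL^{n,\infty}\subseteq\cL_0^{q,\infty}$ and $\gamma F=(-1)^{q}F\gamma$. The same proof applies to $f_0(D)$.
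\end{proof}

It follows, as in \cite[Section 5]{GN}, that $\fc_\omega$ is a cyclic cocycle, that $\fh_\omega$ is a Hochschild cocycle, and that $B\fh_\omega=q\,\fc_\omega$. It also follows that
\begin{equation}\label{eq:smoothlinear}
\phi(a_0,\ldots,ua_j,\ldots,a_p)=u\,\phi(a_0,\ldots,a_p)\qquad\text{for smooth }u.
\end{equation}
So it suffices to study $\phi_F$ on functions supported in a chart.

By a chart we mean a connected coordinate patch $U\subseteq\R^n$ with a unitary trivialization of $E$ that respects the grading. We embed $L^2(U;E)$ isometrically in $L^2(\R^n;\C^r)$ using the square root of the volume density. In a chart, all densities and fibre integrals refer to Lebesgue measure.

\begin{lem}\label{lem:freeze}
Let $U$ be a chart, $a_0,\ldots,a_p\in C_c^\alpha(U)$, $x_0\in U$ and $f_0=f(x_0,\cdot)$. For almost every $x$ near $x_0$,
$$\phi_F(a_0,\ldots,a_p)(x)-\phi_{f_0}(a_0,\ldots,a_p)(x)=O(|x-x_0|).$$
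\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(U)$ equal to $1$ near $x_0$. Neither density changes near $x_0$ if each factor $T$ is replaced by $\chi T\chi$, and then all operators act on $L^2(\R^n;\C^r)$. The operator $Q=\chi(F-f_0(D))\chi$ is classical of order zero, and its principal symbol vanishes over $x_0$. Its kernel is therefore $O\big((|x-x_0|+|x-y|^{1/2})|x-y|^{-n}\big)$, whence $|[Q,a_j]|_x=O(|x-x_0|)$. By \eqref{eq:pointwise}, replacing the commutators one at a time costs $O(|x-x_0|)$. Moreover, modulo compact operators $Q$ is a finite sum $\sum_lv_lR_l$, with $R_l$ bounded and $v_l\in C_c^\infty(U)$ vanishing at $x_0$. So replacing the leading factor also costs $O(|x-x_0|)$.
\end{proof}

We apply Lemma \ref{lem:freeze} through the following consequence of Lebesgue's differentiation theorem: a bounded measurable function with essential limit $0$ at every point vanishes almost everywhere.

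\section{The constant coefficient model}

In this section $f=f(\xi)$ is a frozen symbol on $\R^n\setminus\{0\}$, with invariants $\Theta_f$ and $\wdeg(f)$. Until Subsection \ref{sub:log} we allow all $p\geq n\geq1$. For $a\in C_c^\infty(\R^n)$ we have $[f(D),a]\in\cL^{n+1}$. This follows from Lemma \ref{lem:weak} if $n\geq2$, and from square integrability of the kernel if $n=1$. The ordinary Connes--Chern character
$$\tau_f^p(a_0,\ldots,a_p):=\Tr\big(\gamma f(D)[f(D),a_0]\cdots[f(D),a_p]\big)$$
is thus a cyclic cocycle on $C_c^\infty(\R^n)$.

\subsection{The Connes--Chern character}

\begin{lem}\label{lem:fourier}
The integral defining $\Theta_f(\eta)$ converges absolutely. It is homogeneous of degree $n$ in $\eta$, and jointly continuous in $\eta$ and $f\in C^1(S^{n-1})$. With $\eta_0:=-\eta_1-\cdots-\eta_p$,
\begin{equation}\label{eq:fourier}
\tau_f^p(a_0,\ldots,a_p)=\frac{2}{(2\pi)^{nq}}\int_{\R^{np}}\Theta_f(\eta_1,\ldots,\eta_p)\prod_{j=0}^p\hat a_j(\eta_j)\,\rd\eta_1\cdots\rd\eta_p.
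\end{equation}
\end{lem}

\begin{proof}
Put $f_j=f(\xi_j)$ and $\Pi=\prod_{j=1}^p(f_j-f_{j+1})$. Since $f_j(f_j-f_{j+1})=-(f_j-f_{j+1})f_{j+1}$, we have $f_1\Pi=(-1)^p\Pi f_{q}$. Together with $f_q\gamma f_q=(-1)^q\gamma$, this gives
\begin{equation}\label{eq:extra}
\str\big(f_q(f_q-f_1)\Pi\big)=\str\Pi-\str(f_qf_1\Pi)=2\str\Pi.
\end{equation}
The left side contains $q>n$ differences, each of which is $O(\min(1,|\eta|/|\xi|))$. This proves convergence and continuity, and homogeneity follows by scaling.

In Fourier space, $[f(D),a]$ has the kernel $(2\pi)^{-n}(f(\xi)-f(\xi'))\hat a(\xi-\xi')$. After compression to a ball in frequency, the operator defining $\tau_f^p$ is a product of two Hilbert--Schmidt operators. Its trace is then the corresponding cyclic integral of kernels. Let the ball exhaust $\R^n$, and use dominated convergence and \eqref{eq:extra}.
\end{proof}

\begin{prop}\label{prop:alt}
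We have
\begin{equation}\label{eq:alttheta}
\sum_{\sigma\in\fS_p}\sgn(\sigma)\Theta_f(\eta_{\sigma(1)},\ldots,\eta_{\sigma(p)})=
\begin{cases}\wdeg(f)\det(\eta_1,\ldots,\eta_n),&p=n,\\0,&p>n.\end{cases}
\end{equation}
Consequently $\tau_f^p(a_0\wedge\cdots\wedge a_p)=0$ for $p>n$, while
\begin{equation}\label{eq:alttau}
\tau_f^n(a_0\wedge\cdots\wedge a_n)=\frac{2(n+1)\wdeg(f)}{(2\pi i)^n}\int_{\R^n}a_0\,\rd a_1\wedge\cdots\wedge\rd a_n.
\end{equation}
\end{prop}

\begin{proof}
Let $g(\xi_1,\ldots,\xi_p)=\str\big(f_1\prod_{j=1}^{p-1}(f_j-f_{j+1})\big)$. The Leibniz rule for the Alexander--Spanier coboundary gives
$$\str\Pi=\sum_{l=1}^{q}(-1)^lg(\xi_1,\ldots,\widehat{\xi_l},\ldots,\xi_q).$$
For $2\leq l\leq p$, the $l$-th term is symmetric in $\eta_{l-1}$ and $\eta_l$, so it disappears upon antisymmetrization. Write $g_\sigma(\xi)$ for the value of $g$ on the points starting at $\xi$ with successive steps $-\eta_{\sigma(2)},\ldots,-\eta_{\sigma(p)}$. Reindex the term $l=q$ by a cyclic permutation. The antisymmetrized integrand then becomes
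$$\sum_{\sigma\in\fS_p}\sgn(\sigma)\big(g_\sigma(\xi)-g_\sigma(\xi-\eta_{\sigma(1)})\big).$$
For large $\rho$, with $\nu$ the outer unit normal,
$$\int_{|\xi|<\rho}\big(g_\sigma(\xi)-g_\sigma(\xi-\eta)\big)\rd\xi=\int_0^1\int_{|\xi|=\rho}g_\sigma(\xi-t\eta)\,(\eta\cdot\nu)\,\rd S\,\rd t.$$
Furthermore,
$$g_\sigma(\xi)=\str\big(f\,\partial_{\eta_{\sigma(2)}}f\cdots\partial_{\eta_{\sigma(p)}}f\big)(\xi)+O(|\xi|^{-p}),$$
and the leading term is homogeneous of degree $1-p$. If $p>n$, the boundary integrals tend to $0$ as $\rho\to\infty$. If $p=n$, their alternating sum tends to
$$\int_{S^{n-1}}\Big(\rd|\xi|\wedge\str\big(f(\rd f)^{n-1}\big)\Big)(\eta_1,\ldots,\eta_n)\,\rd S=\wdeg(f)\det(\eta_1,\ldots,\eta_n).$$
This proves \eqref{eq:alttheta}. The rest follows from \eqref{eq:fourier}, since by cyclicity the alternating sum over $\fS_q$ is $q$ times the one over the last $p$ arguments.
\end{proof}

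\begin{prop}\label{prop:index}
Let $f$ have the parity of $n$. Then $\wdeg(f)$ is an integer multiple of a constant depending only on $n$. If $\wdeg(f)\neq0$, then $\Theta_f\not\equiv0$ for every $p\geq n$ with $p\equiv n\pmod2$.
\end{prop}

\begin{proof}
Let $y=(y_0,\ldots,y_n):\R^n\to S^n$ be smooth, of degree one, and constant outside a compact set. Let $\Gamma_0,\ldots,\Gamma_n$ be an irreducible family of anticommuting self-adjoint involutions. Let $\epsilon$ be the identity if $n$ is even and the spinor grading if $n$ is odd. Then $\Gamma=\sum_jy_j\Gamma_j$ determines a $K$-theory class. It is given by the projection $(1+\Gamma)/2$ if $n$ is even, and by a unitary off-diagonal block of $\Gamma$ if $n$ is odd. Extend $\tau_f^p$ to the unitization by ignoring constants. By Connes' index formula \cite[Chapter IV.1]{Co}, for each $p\geq n$ of the parity of $n$, the number
$$I_p:=\sum_{j_0,\ldots,j_p}\tr(\epsilon\Gamma_{j_0}\cdots\Gamma_{j_p})\,\tau_f^p(y_{j_0},\ldots,y_{j_p})$$
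is a non-zero universal constant times the index pairing of this class with $f(D)$.

For $p=n$, the coefficient $\tr(\epsilon\Gamma_{j_0}\cdots\Gamma_{j_n})$ is totally antisymmetric and not identically zero. Since $\int y_0\,\rd y_1\wedge\cdots\wedge\rd y_n\neq0$, formula \eqref{eq:alttau} shows that $I_n$ is a non-zero universal multiple of $\wdeg(f)$. Hence so is the index. If $\wdeg(f)\neq0$, then $I_p\neq0$ for all such $p$, and \eqref{eq:fourier} gives $\Theta_f\not\equiv0$.
\end{proof}

\subsection{The Dixmier trace as a logarithmic divergence}\label{sub:log}

We return to $p\geq\max(n,2)$.

\begin{prop}\label{prop:log}
For $a_0,\ldots,a_p\in C_c^\alpha(\R^n)$ and any regularizations,
$$\int_{\R^n}\phi_f(a_0,\ldots,a_p)=\lim_{N\to\omega}\frac{\tau_f^p(a_0^N,\ldots,a_p^N)}{\log N}.$$
\end{prop}

\begin{proof}
Let $G=\gamma f(D)[f(D),a_0]\cdots[f(D),a_p]$, and let $G_N$ be the same expression in the $a_j^N$. Choose $\beta$ with $\alpha<\beta<\min(1,n/2)$. Lemma \ref{lem:weak} and \eqref{eq:reg} give $\mu_k(G_N)\leq CN^{\beta/\alpha-1}k^{-\beta/\alpha}$. So there is an operator $A_N$ of rank at most $N$ with $\|G_N-A_N\|_{\cL^1}=O(1)$.

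The difference $G-G_N$ is a sum of $q$ products. In each of them, one commutator has operator norm $O(N^{-1/q})$ and the other $p$ are bounded in $\cL^{q,\infty}$. Thus $\mu_k(G-G_N)\leq CN^{-1/q}k^{-p/q}$. It follows that
$$\Tr\big(P(G-A_N)\big)=O(1)$$
uniformly over all orthogonal projections $P$ of rank at most $4N$.

Let $G_\pm$ be the positive and negative parts of $\operatorname{Re}G$. Take for $P$ the projection onto the span of the range of $\operatorname{Re}A_N$ and the first $N$ eigenvectors of both $G_+$ and $G_-$. Then $\Tr(PG_\pm)$ lies between $\sum_{k\leq N}\mu_k(G_\pm)$ and $\sum_{k\leq4N}\mu_k(G_\pm)$, and these sums differ by $O(1)$. Therefore
$$\sum_{k\leq N}\mu_k(G_+)-\sum_{k\leq N}\mu_k(G_-)=\operatorname{Re}\Tr(A_N)+O(1)=\operatorname{Re}\Tr(G_N)+O(1).$$
The imaginary part is treated in the same way. Divide by $\log N$ and apply $\omega$.
\end{proof}

\section{Non-triviality in cyclic and Hochschild cohomology}

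To prove Theorem \ref{thm:coh} we need two more facts. The first reduces non-triviality of the class to non-vanishing of the cochain.

\begin{lem}\label{lem:cob}
Let $\fc$ be a continuous $p$-cochain on $\fA$ that vanishes whenever one argument is smooth. If $\fc=b\psi$ for a continuous cochain $\psi$, then $\fc=0$.
\end{lem}

\begin{proof}
Put $r_j^N=a_j-a_j^N$. These functions are bounded in $\fA$ by \eqref{eq:reg} and tend to $0$ uniformly, so $\|r_i^Nr_j^N\|_\fA\to0$. Every term of $b\psi(r_0^N,\ldots,r_p^N)$ contains such a product. Hence $\fc(a_0,\ldots,a_p)=b\psi(r_0^N,\ldots,r_p^N)\to0$.
\end{proof}

The second is an exact computation on lacunary series. Call $(\eta_0,\ldots,\eta_p)\in(\R^n)^q$ \emph{generic} if its sum is zero but no proper non-empty subfamily has sum zero. Such tuples are dense among those with sum zero. For a generic tuple and a sufficiently large $\lambda>1$, there is a $c>0$ with
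\begin{equation}\label{eq:gap}
\Big|\sum_j\lambda^{k_j}\eta_j\Big|\geq c\lambda^{\max_jk_j}\qquad\text{unless }k_0=\cdots=k_p.
\end{equation}

\begin{prop}\label{prop:lac}
Let $U$ be a chart, $\chi_j\in C_c^\infty(U)$ and $s\in\ell^\infty$, and let $\eta_j$ and $\lambda$ be as above. Define
$$a_0=\chi_0\sum_{k\geq0}s_k\lambda^{-k\alpha}\e^{i\lambda^k\eta_0\cdot x},\qquad a_j=\chi_j\sum_{k\geq0}\lambda^{-k\alpha}\e^{i\lambda^k\eta_j\cdot x}\quad(j\geq1).$$
Then $a_j\in\fA$, and almost everywhere in $U$,
$$\phi_F(a_0,\ldots,a_p)(x)=\frac{2\ell_\omega(s)}{(2\pi)^n}\,\Theta_F(x;\eta_1,\ldots,\eta_p)\prod_{j=0}^p\chi_j(x),$$
where $\ell_\omega(s):=\lim_{N\to\omega}(\log N)^{-1}\sum_{\lambda^{kn}\leq N}s_k$.
\end{prop}

\begin{proof}
The partial sums over $\lambda^{kn}\leq N$ satisfy the estimates for a regularization, which also shows that $a_j\in\fA$. Fix a frozen symbol $f_0$ and expand $\tau^p_{f_0}(a_0^N,\ldots,a_p^N)$. By \eqref{eq:fourier}, the term with indices $(k_0,\ldots,k_p)$ is
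$$\frac{2s_{k_0}\lambda^{-\alpha\sum k_j}}{(2\pi)^{nq}}\int_{\sum\zeta_j=0}\Theta_{f_0}(\zeta_1,\ldots,\zeta_p)\prod_{j=0}^p\hat\chi_j(\zeta_j-\lambda^{k_j}\eta_j)\,\rd\zeta_1\cdots\rd\zeta_p.$$
If the indices are not all equal, this is $O(\lambda^{-\max k_j})$. Indeed, \eqref{eq:gap} applies, the $\hat\chi_j$ decay rapidly, and $\Theta_{f_0}$ grows polynomially. These terms add up to $O(1)$.

If all indices equal $k$, substitute $\zeta=\lambda^k\eta+\zeta'$. Since $q\alpha=n$ and $\Theta_{f_0}$ is continuous and homogeneous of degree $n$, the term is
$$2(2\pi)^{-n}s_k\,\Theta_{f_0}(\eta_1,\ldots,\eta_p)\int\chi_0\cdots\chi_p+o(1),\qquad k\to\infty.$$
Proposition \ref{prop:log} now computes $\int\phi_{f_0}(a_0,\ldots,a_p)$. Replacing $\chi_0$ by $u\chi_0$ and using \eqref{eq:smoothlinear}, we obtain the asserted formula for $\phi_{f_0}$, with $\Theta_{f_0}$ in place of $\Theta_F$. As $\Theta_F$ is continuous in $x$, Lemma \ref{lem:freeze} shows that the two sides of the formula for $\phi_F$ differ by a function with essential limit $0$ at every point.
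\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Suppose that $\Theta_F\equiv0$. By Lemma \ref{lem:fourier}, Proposition \ref{prop:log} and \eqref{eq:smoothlinear}, $\phi_{f_0}=0$ for every frozen symbol. Lemma \ref{lem:freeze} gives $\phi_F=0$, so both cochains vanish.

Otherwise, choose a chart, a point $x_0$ and a generic tuple with $\Theta_F(x_0;\eta_1,\ldots,\eta_p)\neq0$. Let all $\chi_j$ equal one non-negative bump function supported sufficiently close to $x_0$. Proposition \ref{prop:lac} gives
\begin{equation}\label{eq:kappa}
\fc_\omega(a_0,\ldots,a_p)=\kappa\,\ell_\omega(s),
\end{equation}
with $\kappa\neq0$ independent of $s$ and $\omega$. Since $\ell_\omega(1)=(n\log\lambda)^{-1}$, we have $\fc_\omega\neq0$. Lemma \ref{lem:cob} yields $[\fc_\omega]\neq0$, and $B[\fh_\omega]=q[\fc_\omega]$ yields $[\fh_\omega]\neq0$. This proves the equivalences. The assertion about $\wdeg(F)$ is Proposition \ref{prop:index}.

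For the last assertion, let $N_m=2^{m!}$. For $\nu\in(\ell^\infty/c_0)^*$, the functional $(x_N)_N\mapsto\nu((x_{N_m})_m)$ is a linear combination of extended limits. It defines a cocycle $\fc_\nu$ in the span of the $\fc_\omega$, depending linearly on $\nu$. Given $t\in\ell^\infty$, set $s_k=t_m$ for $N_{m-1}<\lambda^{kn}\leq N_m$, and set the finitely many remaining $s_k$ to zero. Since $\log N_{m-1}=o(\log N_m)$, formula \eqref{eq:kappa} gives $\fc_\nu(a_0,\ldots,a_p)=\kappa\,\nu(t)/(n\log\lambda)$. By Lemma \ref{lem:cob}, the map $\nu\mapsto[\fc_\nu]$ is injective.
\end{proof}

\section{Pairings with homology and the Connes--Karoubi sequence}

We now compute the antisymmetric part of $\phi_F$, and then show that cycles detect only this part.

\begin{prop}\label{prop:altF}
If $p>n$, or if $p=n$ and $\wdeg(F)=0$, then $\phi_F(a_0\wedge\cdots\wedge a_p)=0$ for all $a_j\in\fA$. If $p=n$ and $X$ is oriented, then \eqref{eq:jac} holds.
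\end{prop}

\begin{proof}
First let the $a_j$ be supported in a chart $U$, and let $u$ be smooth. By \eqref{eq:smoothlinear} and Proposition \ref{prop:log},
$$\int u\,\phi_{f_0}(a_0\wedge\cdots\wedge a_p)=\lim_{N\to\omega}\frac{\tau^p_{f_0}(ua_0^N\wedge a_1^N\wedge\cdots\wedge a_p^N)}{\log N}.$$
By Proposition \ref{prop:alt} this vanishes for $p>n$, and for $p=n$ it depends on $f_0$ only through $\wdeg(f_0)$. The degree is continuous in the point of freezing, hence constant on $U$ by Proposition \ref{prop:index}. So $\phi_{f_0}(a_0\wedge\cdots\wedge a_p)$ does not depend on that point, and by Lemma \ref{lem:freeze} it equals $\phi_F(a_0\wedge\cdots\wedge a_p)$. Together with \eqref{eq:alttau}, this proves both assertions in a chart.

In general, take a partition of unity $(\rho_l)$ and cutoffs $\chi_l$, supported in charts, with $\chi_l=1$ near $\operatorname{supp}\rho_l$. Apply the local result to $\rho_la_0,\chi_la_1,\ldots,\chi_la_p$, with the regularizations $\rho_la_0^N$ and $\chi_la_j^N$, and sum over $l$.
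\end{proof}

\subsection{Infinitesimal antisymmetry of Hochschild cycles}

Any chain $z\in\fA^{\tilde\otimes(q+1)}$ can be written as
$$z=\sum_{i\in\N}a_{i,0}\otimes\cdots\otimes a_{i,q},\qquad \sum_i\|a_{i,0}\|_\fA<\infty,\qquad \|a_{i,j}\|_\fA\leq1\ \text{ for }j\geq1.$$
Let $\mathbb B$ be the unit ball of $\ell^\infty(\N\times\{1,\ldots,q\})$. It is compact and metrizable for coordinatewise convergence. Put $\mathbf a=(a_{i,j})_{i\in\N,\,j\geq1}$ and
$$\delta(x,y):=\frac{\mathbf a(y)-\mathbf a(x)}{d(x,y)^\alpha}\in\mathbb B.$$
Let $\Sigma_x\subseteq\mathbb B$ be the compact set of limit points of $\delta(x,y)$ as $y\to x$. For $G\in C(\mathbb B)$, the function
$$m_G(x):=\max_{\Sigma_x}|G|=\limsup_{y\to x}|G(\delta(x,y))|$$
is Borel measurable. Finally, define the multilinear form
$$z_x(v_1,\ldots,v_q):=\sum_ia_{i,0}(x)\,v_1^{i,1}\cdots v_q^{i,q}.$$
It is jointly continuous on $\mathbb B^q$ by dominated convergence.

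\begin{lem}\label{lem:tangent}
If $bz=0$, then for almost every $x$ the restriction of $z_x$ to $\Sigma_x^q$ is antisymmetric. This holds for all $q\geq2$ and all exponents $\alpha\in(0,1]$.
\end{lem}

\begin{proof}
Fix $x$, and write $\partial_ya=a(y)-a(x)$ and $v(y)=\mathbf a(y)-\mathbf a(x)$. Apply $\mathrm{ev}_x\otimes\partial_{y_1}\otimes\cdots\otimes\partial_{y_{q-1}}$ to $bz=0$, and use
$$\partial_y(aa')=a(x)\,\partial_ya'+a'(x)\,\partial_ya+\partial_ya\,\partial_ya'.$$
The terms coming from the first two summands telescope against the two outer terms of $b$. What remains is
$$\sum_{l=1}^{q-1}(-1)^lz_x\big(v(y_1),\ldots,v(y_l),v(y_l),\ldots,v(y_{q-1})\big)=0.$$

Fix $l$, put $y_l=y$, and choose $t_m\in\Sigma_x$ for $m\neq l$. Divide by $\prod_{m\neq l}d(x,y_m)^\alpha$, and let $y_m\to x$ so that $\delta(x,y_m)\to t_m$. Each term other than the $l$-th retains a factor $d(x,y_m)^\alpha$ and disappears. Hence the symmetric bilinear form
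$$Q(v,v'):=z_x(t_1,\ldots,t_{l-1},v,v',t_{l+1},\ldots)+z_x(t_1,\ldots,t_{l-1},v',v,t_{l+1},\ldots)$$
satisfies $Q(v(y),v(y))=0$ for all $y\in X$. Subtract this identity at $y$ from the one at $y'$, divide by $d(y,y')^\alpha$, and let $y'\to y$. We obtain
\begin{equation}\label{eq:polar}
Q(\delta(x,y),t')=0\qquad\text{for all }y\neq x\text{ and }t'\in\Sigma_y.
\end{equation}

By Lusin's theorem and separability of $C(\mathbb B)$, almost every $x$ is a density point of a compact set $L\ni x$ on which all the functions $m_G$ are continuous. Fix such an $x$, and let $t,t'\in\Sigma_x$, say $t=\lim\delta(x,y_k)$ with $y_k\to x$. Moving $y_k$ by $o(d(x,y_k))$ does not change this limit, because of the H\"older bound. So we may assume that $y_k\in L$. Applying continuity of $m_G$ to bump functions $G$ around $t'$, we find $t_k'\in\Sigma_{y_k}$ with $t_k'\to t'$. Now \eqref{eq:polar} gives $Q(t,t')=0$. Thus $z_x$ changes sign on $\Sigma_x^q$ under every adjacent transposition.
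\end{proof}

\begin{thm}\label{thm:hkr}
For every continuous Hochschild $q$-cycle $z$ as above,
$$\fh_\omega(z)=\frac1{q!}\sum_i\int_Xa_{i,0}\,\phi_F(a_{i,1}\wedge\cdots\wedge a_{i,q}).$$
\end{thm}

\begin{proof}
For $G\in C(\mathbb B)$, let $T_G\in\cK$ have the kernel $G(\delta(x,y))\,d(x,y)^\alpha K_F(x,y)$. Then $|T_G|_x\leq Cm_G(x)$. For the coordinate functions $\pi_{i,j}$ we have $T_{\pi_{i,j}}=[F,a_{i,j}]$.

Choose a countable dense $\mathbb Q[i]$-subspace of $C(\mathbb B)$ that contains the $\pi_{i,j}$. By \eqref{eq:pointwise}, for $x$ outside one null set the expression
$$\Phi_x(G_1,\ldots,G_q):=\phi(F;T_{G_1},\ldots,T_{G_q})(x)$$
is multilinear on this subspace and bounded by $C\prod_jm_{G_j}(x)$. It therefore induces a bounded $q$-linear form on $C(\Sigma_x)$. Consider
$$Y_x:=\sum_ia_{i,0}(x)\,\pi_{i,1}\otimes\cdots\otimes\pi_{i,q}\in C(\Sigma_x)^{\tilde\otimes q}.$$
By \eqref{eq:ch}, $\fh_\omega(z)=\int_X\Phi_x(Y_x)$. The image of $Y_x$ in $C(\Sigma_x^q)$ is $z_x$, which is antisymmetric for almost every $x$ by Lemma \ref{lem:tangent}.

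The map $C(\Sigma_x)^{\tilde\otimes q}\to C(\Sigma_x^q)$ is injective. Indeed, partitions of unity give contractions $G\mapsto\sum_mG(t_m)\rho_m$ of finite rank that converge strongly to the identity, and their tensor powers annihilate the kernel. Hence $Y_x$ equals its own antisymmetrization. Apply $\Phi_x$ and integrate.
\end{proof}

\subsection{The pairing with $K$-theory}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The implications (2)$\Rightarrow$(4) and (3)$\Rightarrow$(5) are immediate from the definition of the pairings. Since $B\fh_\omega=q\,\fc_\omega$, we also have (4)$\Rightarrow$(5). Moreover, $\fh_\omega\circ D_q\circ\iota$ is a non-zero multiple of $\fc_\omega\circ\mathrm{ch}_q^{\rm rel}$, which gives (2)$\Rightarrow$(3). If (1) fails, then $\fh_\omega$ vanishes on all cycles by Proposition \ref{prop:altF} and Theorem \ref{thm:hkr}. So (5)$\Rightarrow$(1).

Now let $p=n$. As in \cite{GN} and \cite{Ka}, consider the symbol $\{\e^{a_0},\ldots,\e^{a_n}\}\in K_{n+1}^{\rm alg}(\fA)$. The Dennis trace sends a unit $u$ to $u^{-1}\otimes u$ and products to shuffle products, see \cite{Lo}. Up to normalization, it thus sends the symbol to the cycle
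$$\e^{-a_0-\cdots-a_n}\otimes(\e^{a_0}\wedge\cdots\wedge\e^{a_n}).$$
Since $\phi_F$ is a continuous derivation in each argument, $\fh_\omega$ takes the value $\fc_\omega(a_0\wedge\cdots\wedge a_n)$ on this cycle. Formula \eqref{eq:jac} was proved in Proposition \ref{prop:altF}. The homotopy $t\mapsto\e^{ta_0}$ shows that the symbol is trivial in $K_{n+1}^{\rm top}(\fA)$, so it lies in the range of $\iota$.

To prove (1)$\Rightarrow$(2), it remains to make this value non-zero. Take the functions of Proposition \ref{prop:lac} with $s=1$, with all $\chi_j$ equal to a bump function $\chi\geq0$, and with $\eta_1,\ldots,\eta_n$ the standard basis. The tuple is generic. By cyclicity and \eqref{eq:alttheta},
$$\fc_\omega(a_0\wedge\cdots\wedge a_n)=\frac{2(n+1)\wdeg(F)}{(2\pi)^n\,n\log\lambda}\int\chi^{n+1}\neq0.\qedhere$$
\end{proof}

\section{Examples and limiting cases}

\subsection{Non-triviality for Dirac operators}

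Let $X$ be oriented, and let $F$ be the phase of a Dirac operator on a non-zero Clifford module whose chirality operator is $\gamma$. Examples are twisted spin$^c$ Dirac operators and the signature operator. Here $f(x,\xi)=\sum_j\xi_jc_j/|\xi|$ in an orthonormal frame, with anticommuting self-adjoint involutions $c_j$. Hence
$$\wdeg(F)=(n-1)!\operatorname{vol}(S^{n-1})\str(c_1\cdots c_n)\neq0.$$

\begin{cor}\label{cor:dirac}
For such an $F$ and every $p\geq\max(n,2)$ with $p\equiv n\pmod2$, the classes $[\fc_\omega]\in HC_\lambda^p(C^{n/(p+1)}(X))$ and $[\fh_\omega]\in HH^{p+1}(C^{n/(p+1)}(X))$ are non-zero. They pair non-trivially with $K_{p+1}^{\rm rel}$ and $K_{p+1}^{\rm alg}$, respectively, if and only if $p=n$.
\end{cor}

\subsection{Non-triviality in $HC^2_\lambda(C^{2/3}(S^1\times S^1))$}

For the flat two-torus and $p=2$, Corollary \ref{cor:dirac} proves \cite[Conjecture 6.9]{GN}. It shows in addition that $\fh_\omega$ pairs non-trivially with $K_3^{\rm alg}$. Here is an explicit value. With $u=(\xi_1+i\xi_2)/|\xi|$ we have $\str(f\,\rd f)=u\,\rd\bar u-\bar u\,\rd u$, so $\wdeg(F)=-4\pi i$. Take
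$$a_0=\sum_{k\geq0}2^{-2k/3}(z_1z_2)^{-2^k},\qquad a_j=\sum_{k\geq0}2^{-2k/3}z_j^{2^k}\quad(j=1,2),$$
regularized by the partial sums over $4^k\leq N$. Only terms with three equal indices contribute to $\int a_0^N\rd a_1^N\wedge\rd a_2^N$, and each contributes $(2\pi i)^2$. So \eqref{eq:jac} gives, for every $\omega$,
$$\fc_\omega(a_0\wedge a_1\wedge a_2)=-\frac{12\pi i}{\log2}.$$

\subsection{The circle}\label{sub:circle}

Let $P$ be the Szeg\H{o} projection and $F=2P-1$. By Corollary \ref{cor:dirac}, the classes on $C^{1/(p+1)}(S^1)$ are non-zero for every odd $p\geq3$, and they pair trivially with $K$-theory.

\begin{remark}\label{rem:correction}
For $p=3$ this confirms the non-triviality stated in \cite[Theorem 6.7]{GN}, but it contradicts the non-trivial pairing with $K_4^{\rm rel}$ and $K_4^{\rm alg}$ stated there. The discrepancy can be located directly. The proof in \cite{GN} evaluates $\fc_\omega$ on an antisymmetric cycle, which leads to
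$$\Tr_\omega(H_0H_1H_2H_3)-\Tr_\omega(H_0H_3H_2H_1),$$
with $H_j=Pa_j(1-P)$ for even $j$ and $H_j=(1-P)a_jP$ for odd $j$. In the Fourier bases these are Hankel matrices, and hence symmetric. Dixmier traces are invariant under transposition, so the first term equals $\Tr_\omega(H_3H_2H_1H_0)$. By the trace property this equals the second term, and the difference is zero.
\end{remark}

The case $n=p=1$ reduces to the known one. Modulo $\Psi^{-1}$, any $F$ equals $f_+P+f_-(1-P)$, where $f_\pm(x)=f(x,\pm1)$. For $a\in C^{1/2}(S^1)$ we have $[P,a]\in\cL^{2,\infty}$ by \cite[Theorem 6.1]{GN}. Modulo $\cL_0^{2,\infty}$, this operator commutes with smooth matrix functions, and $[F,a]=(f_+-f_-)[P,a]$. Since $\tr(f_\pm(f_+-f_-)^2)=\pm2\wdeg(F)$, the cocycles of $F$ are $\wdeg(F)/2$ times those of $2P-1$. Also $\Theta_F(x;\eta_1)=\wdeg(F)\eta_1$. The equivalences in Theorems \ref{thm:coh} and \ref{thm:pair} therefore hold for $n=p=1$ by \cite[Theorem 6.5]{GN}.

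\subsection{The Lipschitz algebra}\label{sub:lip}

Finally let $p=n-1\geq1$ and $\fA=\mathrm{Lip}(X)$. Put
$$\Xi_F(x;\eta_1,\ldots,\eta_n):=\int_{S_x^*X}\str\big(f\,\partial_{\eta_1}f\cdots\partial_{\eta_n}f\big)\,\rd S,$$
with derivatives taken in $\xi$. Connes' trace theorem extends to products of commutators with Lipschitz functions; see \cite[Theorem 2.29]{GG} and \cite[Theorem 6.3]{GN}. It shows that \eqref{eq:ch} holds with
$$\phi_F(a_1,\ldots,a_n)(x)=C_n\,\Xi_F(x;\rd a_1(x),\ldots,\rd a_n(x)),\qquad C_n\neq0.$$

\begin{thm}\label{thm:lip}
For $p=n-1\geq1$, each of the classes $[\fc_\omega]$ and $[\fh_\omega]$ on $\mathrm{Lip}(X)$ is non-zero if and only if $\Xi_F\not\equiv0$. Both always pair trivially with homology, and hence with $K$-theory.
\end{thm}

\begin{proof}
By homogeneity, the linear map $\eta\mapsto\partial_\eta f(x,\xi)$ annihilates $\xi$. So the antisymmetrization of $\Xi_F$ in its $n$ arguments is zero.

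Let $z$ be a Hochschild cycle. At almost every $x$, all the $a_{i,j}$ are differentiable, and then $\Sigma_x=\{(\rd a_{i,j}(x)v)_{i,j}:v\in T_xX,\ |v|=1\}$. By Lemma \ref{lem:tangent}, the tensor $\sum_ia_{i,0}(x)\,\rd a_{i,1}(x)\otimes\cdots\otimes\rd a_{i,n}(x)$ is antisymmetric almost everywhere. Thus $\fh_\omega(z)=0$. Since $B\fh_\omega=n\,\fc_\omega$, the cocycle $\fc_\omega$ vanishes on cyclic cycles as well.

If $\Xi_F\equiv0$, both cochains vanish. Conversely, if either class is zero, then $\fc_\omega=b\psi$ for a continuous $\psi$. In a chart, evaluate on the functions $t^{-1}\chi_j\e^{it\eta_j\cdot x}$, $j=1,\ldots,n$, where $\sum_j\eta_j=0$, and let $t\to\infty$. These functions are bounded in $\mathrm{Lip}(X)$ and tend to $0$ uniformly, so $b\psi$ tends to $0$ as in Lemma \ref{lem:cob}. On the other hand, $\fc_\omega$ tends to $i^nC_n\int\Xi_F(x;\eta)\prod_j\chi_j$. Hence $\Xi_F(x;\eta)=0$ whenever $\sum_j\eta_j=0$, that is,
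$$\sum_{j=2}^n\Xi_F(x;\eta_j,\eta_2,\ldots,\eta_n)=0\qquad\text{for all }\eta_2,\ldots,\eta_n.$$
The terms have different degrees of homogeneity in the individual variables, so each of them vanishes. Therefore $\Xi_F$ is antisymmetric, and so it is zero.
\end{proof}

The condition in Theorem \ref{thm:lip} can be met. On the three-torus, take the odd symbol with off-diagonal entries $\e^{\pm i\xi_1/|\xi|}$. Then $\Xi_F(x;e_1,e_1,e_1)=\pm2i\int_{S^2}(1-\xi_1^2)^3\,\rd S\neq0$.

\end{document}
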